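\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Supp}{{\rm Supp}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cR}{\mathcal R}
\newcommand{\hc}{\widehat c}
\newcommand{\tn}{\widetilde\nabla}

\begin{document}

\title[Llarull's theorem for open targets]{Llarull's theorem for open targets:\\ a sharp rigidity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a complete noncompact manifold of dimension $n\geq 4$ with positive curvature operator, whose end is a warped product $\dd r^2+\rho(r)^2g^{T\Sigma}$. Under two regularity conditions on $\rho$, we prove that $N$ is scalar curvature rigid for area decreasing maps from complete spin manifolds if and only if $\rho^{n-2}(\rho')^2\to0$. For instance, the graph of $(1+|x|^2)^{p/2}$ over $\mathbb R^n$ is rigid exactly when $p>n/2$. We also prove that the paraboloid of revolution is rigid in dimension three, although it is not even extremal in any higher dimension. The proof deforms the twisted Dirac operator by a three-form.
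\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Llarull \cite{Ll}, the areas of the round sphere cannot be enlarged without lowering its scalar curvature somewhere. His Dirac operator argument has been extended to closed targets with nonnegative curvature operator and nonzero Euler characteristic \cite{GS}, to odd dimensional convex hypersurfaces \cite{LSW}, and to compact symmetric spaces \cite{CLTZ}. For distance decreasing maps to the sphere, the spin condition was removed in \cite{WWXZ}.

Zhang \cite{Z20} and Li, Su, Wang and Zhang \cite{LSWZ} allowed the domain to be a complete noncompact spin manifold $M$. They considered area decreasing maps $f:M\to S^n(1)$ of nonzero degree that are locally constant near infinity. They showed that the bound $k^{TM}\geq n(n-1)$ on $\Supp(\dd f)$ forces the scalar curvature $k^{TM}$ to be negative somewhere.

Much less is known when the \emph{target} is open. The rigidity theorems for warped products and related spaces in \cite{CZ,BBHW,WX1,WX2} use a boundary condition or a degenerating end, and control lengths in the radial direction. For the complete targets $S^k\times T^l\times\mathbb R$, rigidity holds when the spherical component of the map is distance decreasing \cite{HSS,Zhu}. It fails for $S^k\times\mathbb R^2$ \cite{HSS}. Gromov has asked for verifiable criteria for extremality and rigidity \cite[Problem C]{G}. We give a necessary and sufficient one for a class of complete open targets, whose scalar curvature may decay to zero.

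Throughout, $(N,g^{TN})$ is a connected complete noncompact manifold of dimension $n\geq3$ with positive curvature operator. We assume that, outside a relatively compact open set, it is isometric to
\begin{equation}\label{end}
\left([0,\infty)\times\Sigma,\ \dd r^2+\rho(r)^2g^{T\Sigma}\right)
\end{equation}
for a closed Riemannian manifold $\Sigma$. Neither $\Sigma$ nor the compact part of $N$ needs to have any symmetry.

A smooth map $f:M\to N$ is \emph{area decreasing} if $\|\wedge^2\dd f\|\leq1$. It is \emph{admissible} if its restriction to $\Supp(\dd f)$ is proper. This covers proper maps, and also maps that are proper on some ends and constant on the others. An admissible map between connected oriented $n$-manifolds has a degree, since it pulls back compactly supported forms of positive degree to compactly supported forms.

We call $N$ \emph{area rigid} if the following holds. Whenever $(M,g^{TM})$ is a connected complete spin $n$-manifold and $f:M\to N$ is an admissible area decreasing map of nonzero degree with
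\begin{equation}\label{hyp}
k^{TM}\geq k^{TN}\circ f\quad\text{on }\Supp(\dd f),
\end{equation}
either $f$ is an isometry or $\inf(k^{TM})<0$. As in \cite{G}, we call $N$ \emph{length extremal} if every metric $g\geq g^{TN}$ on $N$ with scalar curvature $k^g\geq k^{TN}$ satisfies $k^g=k^{TN}$.

\begin{thm}\label{main}
Let $n\geq4$. Suppose that $\rho\rho''\to0$ as $r\to\infty$ and that $\rho^{n-2}(\rho')^2$ is monotone for large $r$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho^{n-2}(\rho')^2\to0$ as $r\to\infty$;
\item[(ii)] $N$ is area rigid;
\item[(iii)] $N$ is length extremal.
\end{enumerate}
\end{thm}

The condition $\rho\rho''\to0$ says that the radial curvature is negligible compared with the tangential one. The theorem holds in both parities of $n$, and it asks for no bound on $|\dd f|$ or on the geometry of $M$ at infinity. In dimension three we obtain the following sufficient condition.

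\begin{thm}\label{three}
Let $n=3$. If $\rho(\rho')^2$ is nonincreasing for large $r$ and $\int^\infty\rho^{-2}\dd r=\infty$, then $N$ is area rigid.
\end{thm}

\begin{ex}\label{graphs}
For $p\geq1$, let $N_p\subset\mathbb R^{n+1}$ be the graph of $(1+|x|^2)^{p/2}$. Here $\rho=|x|$ and
\[
(\rho')^{-2}=1+p^2\rho^2(1+\rho^2)^{p-2}.
\]
By Theorem \ref{main}, $N_p$ is area rigid if $n\geq4$ and $p>n/2$. By Theorem \ref{three}, it is area rigid if $n=3$ and $p\geq2$. By Proposition \ref{flex} below, it is not length extremal if $p\leq n/2$. In particular, the paraboloid $N_2$ is area rigid for $n=3$ and is not length extremal for any $n\geq4$.
\end{ex}

\begin{rem}
On the sphere, Listing \cite{Li} weakened the hypotheses of Llarull's theorem to the scale invariant condition $k^{TM}\geq\|\wedge^2\dd f\|\,k^{TN}\circ f$. That strengthening is false on $N$ when $\int^\infty\rho^{1-n}\dd r<\infty$. Indeed, there is then a nonconstant bounded radial superharmonic function $w\geq1$, and $w^{4/(n-2)}g^{TN}$ is a counterexample. For $n\geq4$ and $n/2<p<n-1$, the manifold $N_p$ therefore satisfies the analogue of Llarull's theorem but not that of Listing's.
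\end{rem}

\begin{rem}
We do not remove the spin condition, and we do not treat ends that are not warped products. In dimension three, the range $3/2<p<2$ of Example \ref{graphs} is left open.
\end{rem}

Here is how the proof goes. We deform the Levi-Civita connection of $N$ along the end until $\partial_r$ becomes parallel. As in \cite{Z20,LSWZ}, a small potential then makes the twisted Dirac operator on $M$ Fredholm, and its index is $\pm\deg(f)$. The difficulty is to carry out the deformation at an arbitrarily small cost in curvature. For Theorem \ref{three}, changing the connection is enough.

To reach the threshold in Theorem \ref{main} we need a second deformation. A radial potential, as used in \cite{CZ,WX2}, would bring in $|\dd f|$, which areas do not control. We use a three-form built from $\dd f$ instead. Its contributions involve only minors of $\dd f$ of orders three and four, and these are at most one. For one ratio between the two deformations, their quadratic terms cancel and the curvature inequality becomes linear. It can then be solved under condition (i).

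Section 2 contains the algebraic estimates. The deformed operators are constructed in Section 3 and estimated in Section 4. The two theorems are proved in Section 5.

\section{Clifford algebras and two pointwise estimates}

Let $V$ and $E$ be Euclidean spaces of dimension $n$, identified with their duals, and put $m=n-1$. Let $S=S_+\oplus S_-$ be the complex spinor space of $V\oplus E$. Write $c(v)$ for the Clifford action of $v\in V$, and $\hc(w)$ for $\sqrt{-1}$ times that of $w\in E$. Then $c(v)$ is skew-adjoint, $\hc(w)$ is self-adjoint, the two anticommute, and
\[
c(v)^2=-|v|^2,\qquad \hc(w)^2=|w|^2.
\]
Extend $c$ and $\hc$ to the exterior algebras in the usual way. Define a linear map $\Gamma$ on $\wedge^jV\otimes\wedge^jE$ by
\[
\Gamma(\omega\otimes w)=(-1)^{j(j-1)/2}c(\omega)\hc(w).
\]
For orthonormal systems $v_1,\dots,v_j$ and $w_1,\dots,w_j$,
\[
\Gamma(v_1\wedge\dots\wedge v_j\otimes w_1\wedge\dots\wedge w_j)=\prod_{i=1}^jc(v_i)\hc(w_i)
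\]
is a product of commuting self-adjoint involutions. So the values of $\Gamma$ are even and self-adjoint, and $\|\Gamma(\omega\otimes w)\|=|\omega||w|$ for decomposable $\omega$ and $w$. We multiply by the rule $(\omega\otimes w)(\omega'\otimes w')=(\omega\wedge\omega')\otimes(w\wedge w')$.

Let $\alpha:V\to E$ be an area decreasing linear map, with singular values $\lambda_1\geq\dots\geq\lambda_n$. Since $\lambda_1\lambda_2\leq1$, we have $\lambda_2\leq1$, and hence
\begin{equation}\label{minors}
\|\wedge^j\alpha\|\leq1\quad\text{for all }j\geq2.
\end{equation}
For a symmetric endomorphism $\cR$ of $\wedge^2E$, set
\[
F_\alpha(\cR)=2\sum_I\Gamma(\alpha^*\cR\omega_I\otimes\omega_I),
\]
where $\{\omega_I\}$ is an orthonormal basis of $\wedge^2E$. The first estimate is due to Goette and Semmelmann \cite{GS}.

\begin{lemma}\label{GSlemma}
Suppose that $\cR\geq0$ satisfies the first Bianchi identity. Let $K_{ij}$ be its sectional curvatures in a singular basis of $E$ for $\alpha$. Then
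\[
F_\alpha(\cR)\leq\sum_{i<j}(1+\lambda_i^2\lambda_j^2)K_{ij}\leq2\,{\rm tr}(\cR).
\]
\end{lemma}

\begin{proof}
Put $w_I=\cR^{1/2}\omega_I$. The operators $A_I=c(\alpha^*w_I)$ and $B_I=\hc(w_I)$ are skew-adjoint and commute. Hence
\[
F_\alpha(\cR)=-2\sum_IA_IB_I\leq-\sum_I(A_I^2+B_I^2).
\]
The Bianchi identity says that $\sum_Iw_I\wedge w_I=0$. The right side is therefore the scalar $\sum_I(|\alpha^*w_I|^2+|w_I|^2)$, which is the middle term of the lemma.
\end{proof}

Now fix a unit vector $\nu\in E$ and write $\alpha=\xi\otimes\nu+\beta$, where $\beta$ takes values in $\nu^\perp$. Choose orthonormal bases $e_0,\dots,e_m$ of $V$ and $w_1,\dots,w_m$ of $\nu^\perp$ with
\[
\beta e_0=0,\qquad\beta e_a=\mu_aw_a,\qquad\mu_a\geq0\quad(1\leq a\leq m).
\]
Then $\mu_a\mu_b\leq1$ for $a\neq b$. Set
\[
\varepsilon_a=c(e_a)\hc(w_a),\qquad x_a=\mu_a\varepsilon_a,\qquad G=\sum_{a<b}(1-x_ax_b)\geq0.
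\]
For $I\subset\{1,\dots,m\}$ put $x_I=\prod_{a\in I}x_a$. For $1\leq j\leq m$ and $v\in V$, define
\begin{gather*}
s_j=\binom mj^{-1}\sum_{|I|=j}x_I,\qquad s_{j,a}=\binom mj^{-1}\sum_{|I|=j,\ a\notin I}x_I,\\
Y_j(v)=\frac{\Gamma\big((v\otimes\nu)\beta^j\big)}{m(m-1)\cdots(m-j+1)}.
\end{gather*}
If $m=3$ we put $s_4=1$; it will only occur multiplied by $m-3$. Directly from the definitions,
\begin{equation}\label{Y}
Y_j(e_0)=c(e_0)\hc(\nu)s_j,\qquad Y_j(e_a)=c(e_a)\hc(\nu)s_{j,a}.
\end{equation}
The operator $Y_j(\xi)$ is an average of operators $\Gamma(\alpha^*w\otimes w)$, with $w$ a decomposable unit $(j+1)$-vector. So (\ref{minors}) gives
\begin{equation}\label{Ybound}
\|Y_j(\xi)\|\leq1.
\end{equation}
Let $\pi_{\rm tan}$ and $\pi_{\rm rad}$ be the projections of $\wedge^2E$ onto $\wedge^2\nu^\perp$ and $\nu\wedge\nu^\perp$. Then
\begin{equation}\label{proj}
F_\alpha(\pi_{\rm tan})=m(m-1)-2G,\qquad F_\alpha(\pi_{\rm rad})=2mY_1(\xi).
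\end{equation}

\begin{lemma}\label{gap}
Let $m\geq3$ and put
\begin{equation}\label{P}
P=\Big(\frac{(m-2)^2}m-1\Big)s_3^2-\sum_as_{3,a}^2.
\end{equation}
There is a constant $C=C(m)$ such that each of the self-adjoint operators
\[
s_4-1,\qquad P-\frac{m-5}m,\qquad Y_3(\xi)-Y_1(\xi)
\]
lies between $-CG$ and $CG$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $m$. By (\ref{minors}) and (\ref{Ybound}), the three operators are bounded by such a constant. If $\mu_a\mu_b\leq1/2$ for some $a\neq b$, then $G\geq1/2$ and we are done.

Assume that $\mu_a\mu_b>1/2$ for all $a\neq b$, and put $G_0=\sum_{a<b}(1-\mu_a\mu_b)$. For distinct $a,b,d$ we have $\mu_a^2=(\mu_a\mu_b)(\mu_a\mu_d)/(\mu_b\mu_d)$. Hence
\[
1/4\leq\mu_a^2\leq2,\qquad|\mu_a-1|\leq2G_0.
\]
Let $\Pi$ be the orthogonal projection onto the subspace where $\varepsilon_1=\dots=\varepsilon_m$. On each of the other joint eigenspaces, some $x_ax_b$ equals $-\mu_a\mu_b$. Thus
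\begin{equation}\label{Glower}
G\geq G_0+(1-\Pi).
\end{equation}

On the two joint eigenspaces that make up the range of $\Pi$, we have $(x_1,\dots,x_m)=\pm(1,\dots,1)+O(G_0)$. At the points $\pm(1,\dots,1)$,
\[
s_1=s_3=\pm1,\qquad s_{3,a}=\pm\frac{m-3}m,\qquad s_4=1,\qquad P=\frac{m-5}m.
\]
So $s_4-1$, $P-(m-5)/m$ and $s_3-s_1$ are $O(G_0)$ on the range of $\Pi$. They are also bounded and commute with $\Pi$. By (\ref{Glower}), this settles the first two operators.

For the third, write $\xi_i=\xi(e_i)$ and $\mu_0=0$. For $b\geq1$ with $b\neq i$,
\[
1\geq|\alpha e_i\wedge\alpha e_b|^2\geq(\xi_i^2+\mu_i^2)\mu_b^2.
\]
It follows that $\xi_0^2\leq4$ and that $\xi_a^2\leq8G_0$ for $a\geq1$. By (\ref{Y}), $Y_3(\xi)-Y_1(\xi)=T_0+\sum_aT_a$, where
\[
T_0=\xi_0c(e_0)\hc(\nu)(s_3-s_1),\qquad T_a=\xi_ac(e_a)\hc(\nu)(s_{3,a}-s_{1,a}).
\]
The operator $T_0$ commutes with $\Pi$ and is estimated as before. The operator $T_a$ anticommutes with $\varepsilon_a$ and commutes with the other $\varepsilon_b$, so $\Pi T_a\Pi=0$. Since $\|T_a\|\leq C\sqrt{G_0}$, for $s\in S$ we get
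\[
|\langle T_as,s\rangle|\leq2C\sqrt{G_0}\,|s|\,|(1-\Pi)s|\leq C\big(G_0|s|^2+|(1-\Pi)s|^2\big).
\]
Now apply (\ref{Glower}).
\end{proof}

\section{The deformed twisted Dirac operators}

We first attach a twisted Dirac operator to a pair of functions of $r$ and compute its curvature term. We then choose the functions.

\subsection{Connections on the target}

By \cite{GM}, $N$ is diffeomorphic to $\mathbb R^n$. Let $N_t$ be the compact set obtained from $N$ by removing $\{r>t\}$. On the end, put $\nu=\partial_r$ and identify $TN$ isometrically with $T\Sigma\oplus\mathbb R\nu$. Let $\theta$ be the differential of the projection to $\Sigma$, so that the tangential part of a vector $v$ is $\rho\,\theta(v)$.

For a function $b(r)$, define a metric connection by
\[
\nabla^b\nu=b\,\theta,\qquad\nabla^bW=\nabla^{T\Sigma}W-b\langle\theta,W\rangle\nu\quad\text{for }W\perp\nu.
\]
Since $\nabla^{T\Sigma}$ is torsion free, the curvature operator of $\nabla^b$ is
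\begin{equation}\label{Rb}
\cR^b=\frac{\cR^\Sigma-b^2\pi_{\rm tan}}{\rho^2}-\frac{b'}\rho\,\pi_{\rm rad}.
\end{equation}
Here $\cR^\Sigma$ is extended by zero on $\nu\wedge\nu^\perp$, and curvature operators are normalized to be the identity on the unit sphere.

The choice $b=\rho'$ gives the Levi-Civita connection. Positivity of its curvature gives $\rho''<0$, and hence $\rho'>0$. It also gives
\[
\cR^\Sigma\geq\kappa\,\pi_{\rm tan},\qquad\kappa:=\rho'(0)^2>0.
\]
With $\ell=(n-2)/2=(m-1)/2$, we have
\begin{equation}\label{sigma}
k^{TN}=\frac{k^{T\Sigma}}{\rho^2}+\sigma,\qquad
\sigma=-\frac{2m}\rho\Big(\rho''+\ell\,\frac{(\rho')^2}\rho\Big)=-\frac{2m}{\rho^{\ell+1}}(\rho^\ell\rho')'.
\end{equation}
In particular, $\sigma\geq0$ wherever $\rho^{n-2}(\rho')^2=(\rho^\ell\rho')^2$ is nonincreasing.

\subsection{Deformation by a three-form}

Let $M$ be a spin $n$-manifold and let $f:M\to N$ be area decreasing. Put $E=f^*TN$, and let $S$ be the spinor bundle of $TM\oplus E$. We use Section 2 in each fiber, with $\alpha=\dd f$. Objects pulled back by $f$ keep their names.

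Let $u$ and $\eta$ be smooth functions of $r$ with $(u,\eta)=(\rho',0)$ on an interval $[0,r_0]$. If $n=3$, we require $\eta\equiv0$. Put
\[
b=u-\eta.
\]
The connection $\nabla^b$ extends over $N$ as the Levi-Civita connection. Together with the Levi-Civita connection of $M$, it induces a connection $\nabla$ on $S$. The Lichnerowicz formula for $D=\sum_ic(e_i)\nabla_{e_i}$ reads
\begin{equation}\label{Lich}
D^2=\nabla^*\nabla+\tfrac14\big(k^{TM}-F_{\dd f}(\cR^b)\big).
\end{equation}

Set
\[
Z_i=\frac{m\eta}{2\rho}\,Y_3(e_i),\qquad U=\sum_ic(e_i)Z_i,
\]
with $Z=0$ over $N_{r_0}$ and $Z\equiv0$ if $n=3$. Define a connection, in general not unitary, and an odd operator by
\[
\tn_{e_i}=\nabla_{e_i}+Z_i+\frac1mc(e_i)U,\qquad B=D-\frac1mU.
\]
Modified connections of this kind go back to Witten \cite{W1} and, for three-forms, to Bismut \cite{B}.

\begin{prop}\label{identity}
For every compactly supported smooth section $s$ of $S$,
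\begin{equation}\label{Bformula}
\|Bs\|^2=\|\tn s\|^2+\frac14\int_M\langle Qs,s\rangle,
\end{equation}
where
\[
Q=k^{TM}-F_{\dd f}(\cR^b)+4\,{\rm div}Z+\frac4mU^*U-4\sum_iZ_i^2.
\]
\end{prop}

\begin{proof}
Expand both squares, using that $c(e_i)$ is skew-adjoint. The terms containing ${\rm Re}\langle Ds,Us\rangle$ cancel, and we are left with
\[
|\tn s|^2-|Bs|^2=|\nabla s|^2-|Ds|^2+2{\rm Re}\sum_i\langle\nabla_{e_i}s,Z_is\rangle+\sum_i|Z_is|^2-\frac1m|Us|^2.
\]
As $Z_i$ is self-adjoint, the third term on the right integrates to $-\int_M\langle({\rm div}Z)s,s\rangle$. Now use (\ref{Lich}).
\end{proof}

\begin{prop}\label{pointwise}
There is $C_1=C_1(n)$ with the following property. Let $x\in M$ lie over the end and satisfy $k^{TM}(x)\geq k^{TN}(f(x))$. Then $Q(x)\geq0$, provided that at $f(x)$
\begin{gather}
\tau:=-\frac{2m}\rho\Big(u'+\frac{2\eta\rho'}\rho\Big)\geq0,\label{ca}\\
\sigma-\tau+\frac m{\rho^2}\,u\big((m-1)u-4\eta\big)\geq0,\label{cb}\\
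b^2+C_1\Big(\rho|\eta'|+|\eta|\big(\rho'+|b|+|\eta|\big)\Big)\leq\kappa.\label{cc}
\end{gather}
\end{prop}

\begin{proof}
Apply Lemma \ref{GSlemma} to $\cR^\Sigma-\kappa\pi_{\rm tan}$. Together with (\ref{proj}), (\ref{Rb}) and (\ref{sigma}), it gives
\begin{equation}\label{e1}
k^{TM}-F_{\dd f}(\cR^b)\geq\sigma+\frac{m(m-1)b^2}{\rho^2}+\frac{2(\kappa-b^2)}{\rho^2}G+\frac{2mb'}\rho Y_1(\xi).
\end{equation}

The remaining terms of $Q$ vanish if $n=3$. To compute them for $n\geq4$, note that $\beta=\rho\theta$. Thus $Z_i=\Gamma(e_i\wedge\Omega)$ for the $\wedge^4E$-valued three-form
\[
\Omega=\frac{\rho^2\eta}{2(m-1)(m-2)}\,(1\otimes\nu)\,\theta^3.
\]
Since $\Gamma$ is parallel, ${\rm div}Z=\Gamma(\dd^{\nabla^b}\Omega)$. We have $\dd^{\nabla^b}\theta=0$, $\nabla^b\nu=b\theta$ and $\dd r=\xi$. Therefore
\[
\dd^{\nabla^b}\Omega=\frac{(\rho^2\eta)'(\xi\otimes\nu)\theta^3+\rho^2\eta\,b\,\theta^4}{2(m-1)(m-2)},
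\]
and so
\begin{equation}\label{e2}
4\,{\rm div}Z=\frac{2m}\rho\Big(\eta'+\frac{2\eta\rho'}\rho\Big)Y_3(\xi)+\frac{2m(m-3)\,b\eta}{\rho^2}\,s_4.
\end{equation}
Next, (\ref{Y}) and the identity $\sum_as_{3,a}=(m-3)s_3$ give
\[
U=-\frac{m\eta}{2\rho}(m-2)\,\hc(\nu)s_3.
\]
With $P$ as in (\ref{P}), it follows that
\begin{equation}\label{e3}
\frac4mU^*U-4\sum_iZ_i^2=\frac{m^2\eta^2}{\rho^2}P.
\end{equation}

In (\ref{e2}) and (\ref{e3}), replace $Y_3(\xi)$, $s_4$ and $P$ by $Y_1(\xi)$, $1$ and $(m-5)/m$. By Lemma \ref{gap} and (\ref{cc}), for a suitable $C_1$ the errors are absorbed by the term containing $G$ in (\ref{e1}). Hence, for every $n\geq3$,
\[
Q\geq\sigma-\tau Y_1(\xi)+\frac m{\rho^2}\Big((m-1)b^2+2(m-3)b\eta+(m-5)\eta^2\Big).
\]
The last bracket factors as
\[
(b+\eta)\big((m-1)b+(m-5)\eta\big)=u\big((m-1)u-4\eta\big).
\]
The claim now follows from (\ref{Ybound}), (\ref{ca}) and (\ref{cb}).
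\end{proof}

\subsection{Choice of the two functions}

The quadratic term in (\ref{cb}) vanishes when $\eta=\ell u/2$. This is the cancellation mentioned in the introduction.

\begin{lemma}\label{ode}
Assume either the hypotheses of Theorem \ref{main} together with {\rm(i)}, or those of Theorem \ref{three}. For every sufficiently large $r_0$, there are $r_1>r_0$ and pairs $(u_L,\eta_L)$, indexed by $r_1<L\leq\infty$, with the following properties.
\begin{enumerate}
\item Each pair equals $(\rho',0)$ on $[0,r_0]$, and $\eta_L\equiv0$ if $n=3$.
\item For $L<\infty$, both functions vanish on $[L+1,\infty)$.
\item As $L\to\infty$, $(u_L,\eta_L)\to(u_\infty,\eta_\infty)$ in $C^1$ on compact intervals.
\item Conditions {\rm(\ref{ca})--(\ref{cc})} hold on $[r_1,\infty)$. For $L=\infty$ they hold on $[r_0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r_0$ so large that $\sigma\geq0$ on $[r_0,\infty)$. Since $\rho$ is concave, $\int^\infty\rho^{-1}\dd r=\infty$. So there are $r_1>r_0$ and a smooth function $\chi$ with values in $[0,1]$ such that
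\[
\chi=0\text{ on }[0,r_0],\qquad\chi=1\text{ on }[r_1,\infty),\qquad\rho|\chi'|\leq1.
\]
Let $\vartheta_L$ be a smooth function with values in $[0,1]$, equal to $1$ for $r\leq L$ and to $0$ for $r\geq L+1$. Put $\vartheta_\infty=1$. We will define functions $v_L$ on $[r_0,\infty)$ with $v_\infty=\rho'$, and then set
\[
u_L=\chi v_L+(1-\chi)\rho'.
\]

\emph{The case $n\geq4$.} Define
\[
v_L(r)=\frac1{2m\,\rho(r)^\ell}\int_r^\infty\vartheta_L\,\rho^{\ell+1}\sigma,\qquad\eta_L=\frac\ell2\,\chi u_L.
\]
By (\ref{sigma}), the equality $v_\infty=\rho'$ is precisely condition (i). On $[r_0,L]$ we have $\rho'-v_L=a_L\rho^{-\ell}$ for a constant $a_L$ with $0\leq a_L\leq(\rho^\ell\rho')(L)$. This tends to zero, which gives (3). Properties (1) and (2) are clear.

On $[r_1,\infty)$ we have $\tau=\vartheta_L\sigma$, and the left side of (\ref{cb}) is $(1-\vartheta_L)\sigma$. Both are nonnegative. For $L=\infty$ we have $u=\rho'$, and on all of $[r_0,\infty)$
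\begin{equation}\label{tauinf}
\tau=\sigma+\frac m{\rho^2}\,\rho'\big((m-1)\rho'-4\eta\big)\geq0.
\end{equation}
In this case (\ref{cb}) is an equality.

It remains to check (\ref{cc}). We have $0\leq v_L\leq\rho'$, and therefore
\[
0\leq-v_L'=\frac{\ell\rho'v_L}\rho+\frac{\rho\,\vartheta_L\sigma}{2m}\leq-\rho''.
\]
On the intervals named in (4), it follows that
\[
|b|+|\eta|\leq C\rho',\qquad\rho|\eta'|\leq C\big(\rho'+\rho|\rho''|\big),
\]
with $C=C(n)$. Now $\rho'\to0$ by (i), and $\rho\rho''\to0$ by assumption. So (\ref{cc}) holds for all $L$ once $r_0$ is large.

\emph{The case $n=3$.} Put $\eta_L=0$. For $L<\infty$, solve backwards in $r$ the equation
\[
v_L'=-\frac{\rho\,\vartheta_L\sigma}4-\frac{v_L^2}{2\rho},\qquad v_L=0\text{ on }[L+1,\infty).
\]
The solution is nonincreasing, hence nonnegative. By (\ref{sigma}), the function $y=\rho'-v_L$ satisfies
\[
y'=-\frac{\rho(1-\vartheta_L)\sigma}4-\frac{\rho'+v_L}{2\rho}\,y,
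\]
so it stays positive as $r$ decreases. Thus $v_L$ exists on $[r_0,\infty)$, and $0\leq v_L<\rho'$.

On $[r_0,L]$ the last equation becomes $\big((\rho y)^{-1}\big)'=-\rho^{-2}/2$. Hence
\[
0<(\rho y)(r)\leq2\Big(\int_r^L\rho^{-2}\Big)^{-1}.
\]
The right side tends to zero locally uniformly as $L\to\infty$. With the equation for $y$, this gives (3).

On $[r_1,\infty)$ we have $\tau=\vartheta_L\sigma+2v_L^2/\rho^2\geq0$, and the left side of (\ref{cb}) is again $(1-\vartheta_L)\sigma$. For $L=\infty$, use (\ref{tauinf}). Finally, (\ref{cc}) holds because $b^2\leq(\rho')^2\leq\kappa$.
\end{proof}

\section{A lower bound for the deformed operators}

In this section $N$ is as in Lemma \ref{ode}. The manifold $M$ is connected, complete and spin, and $f:M\to N$ is an admissible area decreasing map of nonzero degree satisfying (\ref{hyp}). We assume in addition that
\begin{equation}\label{contra}
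k^{TM}\geq0\quad\text{and}\quad f\text{ is not an isometry}.
\end{equation}

We first find a place where the curvature inequality is strict. Suppose that $\dd f$ were isometric at every point of $\Supp(\dd f)$. This set would then be open, closed and nonempty. So $f$ would be a local isometry from a complete manifold to a simply connected one, and hence an isometry.

There is thus a point of $\Supp(\dd f)$ where $\dd f$ is not isometric. As $n\geq3$, some product $\lambda_i\lambda_j$ with $i\neq j$ is less than one there. By Lemma \ref{GSlemma} and (\ref{hyp}), there are $a>0$ and a nonempty relatively compact open set $O\subset M$ with
\begin{equation}\label{strict}
k^{TM}-F_{\dd f}(\cR^{TN})\geq4a\quad\text{on }O.
\end{equation}
Apply Lemma \ref{ode} with $r_0$ so large that $f(O)\subset N_{r_0}$. Write $D_L$, $U_L$, $\tn^L$, $B_L$ and $Q_L$ for the objects attached to $(u_L,\eta_L)$.

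Next we choose the potential. Let $K_0\subset M$ be a compact domain with smooth boundary that contains $\Supp(\dd f)\cap f^{-1}(N_{r_0})$. Its complement has finitely many components. If one of them meets $f^{-1}(z)$ for some $z\in N_{r_0}$, the intersection is open and closed in that component. Hence $f(M\setminus K_0)\cap N_{r_0}$ is finite.

Choose a vector field $X$ on $N$ that equals $\nu$ for $r\geq r_0$ and whose zeros are nondegenerate and are regular values of $f$. The zeros avoid the finite set just found. We may therefore normalize $X$ so that its pull-back, a section of $E$, has length one outside $K_0$.

\begin{prop}\label{coercive}
Under assumption {\rm(\ref{contra})}, there are $L<\infty$ and $\delta,\gamma>0$ such that
\[
\big\|\big(B_L+\delta\hc(X)\big)s\big\|\geq\gamma\|s\|
\]
for all compactly supported smooth sections $s$ of $S$.
\end{prop}

\begin{proof}
We use the following Poincar\'e inequality twice. Let $K\supset O$ be a compact connected domain with smooth boundary, and let $\tn$ be any smooth connection on $S$. Then
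\begin{equation}\label{poincare}
\|s\|_K^2\leq C\big(\|\tn s\|_K^2+a\|s\|_O^2\big)
\end{equation}
for some $C$. Otherwise Rellich's lemma would produce a nonzero parallel section over $K$ that vanishes on $O$.

Choose such a $K$ containing $\Supp(\dd f)\cap f^{-1}(N_{r_1})$. We examine $Q_L$ region by region.
\begin{itemize}
\item Outside $\Supp(\dd f)$, we have $Q_L=k^{TM}\geq0$.
\item On the part of $\Supp(\dd f)$ over $N_{r_0}$, Lemma \ref{GSlemma} gives $Q_L\geq0$. Moreover $Q_L\geq4a$ on $O$ by (\ref{strict}).
\item On the part over $\{r\geq r_1\}$, Proposition \ref{pointwise} and Lemma \ref{ode} give $Q_L\geq0$.
\item The part over $\{r_0\leq r\leq r_1\}$ lies in $K$. There $Q_L$ converges uniformly to $Q_\infty\geq0$.
\end{itemize}
By (\ref{Bformula}), there are numbers $\epsilon_L\to0$ with
\[
\|B_Ls\|^2\geq\|\tn^Ls\|^2+a\|s\|_O^2-\epsilon_L\|s\|_K^2.
\]
Since $\tn^L-\tn^\infty\to0$ uniformly on $K$, inequality (\ref{poincare}) holds for $\tn^L$ with one constant for all large $L$. We can therefore fix $L<\infty$ such that
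\begin{equation}\label{half}
\|B_Ls\|^2\geq\tfrac12\big(\|\tn^Ls\|^2+a\|s\|_O^2\big).
\end{equation}

For $r\geq L+1$ we have $b=\eta=0$, so $\nu$ is parallel there. Thus $U_L$ and $\nabla X$ are supported in the compact set $\Supp(\dd f)\cap f^{-1}(N_{L+1})$. Let $K'$ be a compact connected domain with smooth boundary containing this set, $K_0$ and $O$. By (\ref{poincare}) and (\ref{half}), there is $a'>0$ with $\|B_Ls\|^2\geq a'\|s\|_{K'}^2$.

Since
\begin{equation}\label{anti}
D_L\hc(X)+\hc(X)D_L=\sum_ic(e_i)\hc(\nabla_{e_i}X),
\end{equation}
we also have $|2{\rm Re}\int_M\langle B_Ls,\hc(X)s\rangle|\leq C'\|s\|_{K'}^2$ for some $C'>0$. Hence
\[
\big\|\big(B_L+\delta\hc(X)\big)s\big\|^2\geq(a'-C'\delta)\|s\|_{K'}^2+\delta^2\|s\|_{M\setminus K'}^2.
\]
Any $\delta$ with $0<\delta<a'/C'$ will do.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{three}}

We begin with Theorem \ref{three} and the implication (i)$\Rightarrow$(ii) of Theorem \ref{main}. If $N$ is not area rigid, there are $M$ and $f$ as in Section 4. Take $L$ and $\delta$ from Proposition \ref{coercive}, and put
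\[
A_T=D_L+T\hc(X),\qquad T>0.
\]
Since $M$ is complete and $X$ is bounded, these operators are essentially self-adjoint, and their closures have the same domain. By (\ref{anti}), $A_T^2=D_L^2+T^2$ outside $K'$. They are therefore Fredholm (cf. \cite{GL}). The index of the part $A_{T,+}$ acting on sections of $S_+$ does not depend on $T$.

We compute it by letting $T\to\infty$. The derivative $\nabla X$ is bounded, and $|X|$ is bounded below outside any neighborhood of its finitely many zeros in $M$. Witten's localization argument (\cite{W2}, \cite[Chapter 4]{Z01}) therefore applies. Near a zero, $S$ is isomorphic to the complexified exterior algebra of $\mathbb R^n$. The model operator has a one dimensional kernel, whose parity is determined by the sign of $\det\nabla X$. Up to an overall sign fixed by the grading convention,
\[
{\rm ind}(A_{T,+})=\sum_{z\in N,\ X(z)=0}{\rm ind}_z(X)\sum_{x\in f^{-1}(z)}{\rm sign}\det(\dd f_x)=\chi(N_{r_0})\deg(f).
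\]
The last equality is the Poincar\'e--Hopf theorem, and $\chi(N_{r_0})$ denotes the Euler characteristic. Since $N_{r_0}$ is a deformation retract of $N\cong\mathbb R^n$, the index is $\pm\deg(f)\neq0$.

On the other hand,
\[
B_L+\delta\hc(X)=A_\delta-\frac1mU_L,
\]
and $U_L$ is an odd endomorphism with compact support. So the two graded parts of this operator are Fredholm, with indices $\deg(f)$ and $-\deg(f)$ in some order. One of them has a nonzero kernel. This contradicts Proposition \ref{coercive}, whose estimate extends to the domain of the closure. Thus $N$ is area rigid.

For (ii)$\Rightarrow$(iii), let $g\geq g^{TN}$ satisfy $k^g\geq k^{TN}$. Then $(N,g)$ is complete and spin, and $k^g>0$. Applying (ii) to the identity map gives $g=g^{TN}$.

Finally, a positive monotone function that does not tend to zero is bounded away from zero at infinity. So (iii)$\Rightarrow$(i) follows from the next proposition. Its proof adds mass to the end, in the way the Schwarzschild metric adds mass to Euclidean space.

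\begin{prop}\label{flex}
Let $n\geq3$. If $\liminf_{r\to\infty}\rho^{n-2}(\rho')^2>0$, then $N$ is not length extremal.
\end{prop}

\begin{proof}
Since $\rho'>0$, we may use $\rho$ as a coordinate on the end. A metric of the form $\phi(\rho)^{-1}\dd\rho^2+\rho^2g^{T\Sigma}$ has scalar curvature
\[
\frac{k^{T\Sigma}}{\rho^2}-\frac{n-1}{\rho^{n-1}}\frac{\dd}{\dd\rho}\big(\rho^{n-2}\phi\big).
\]
The metric $g^{TN}$ corresponds to $\phi=(\rho')^2$. Choose a smooth, nondecreasing, nonconstant function $q(\rho)$ that vanishes near $\rho(0)$ and satisfies $\sup q<\inf\rho^{n-2}(\rho')^2$. The choice
\[
\phi=(\rho')^2-\rho^{2-n}q(\rho)
\]
defines a smooth metric $g\geq g^{TN}$ on $N$. Its scalar curvature is
\[
k^g=k^{TN}+(n-1)\rho^{1-n}\frac{\dd q}{\dd\rho}\geq k^{TN},
\]
and the inequality is strict somewhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHW} C. B\"ar, S. Brendle, B. Hanke and Y. Wang, Scalar curvature rigidity of warped product metrics. arXiv:2306.04015.

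\bibitem{B} J.-M. Bismut, A local index theorem for non K\"ahler manifolds. \emph{Math. Ann.} 284 (1989), 681--699.

\bibitem{CLTZ} S. Cecchini, S. Lockman, T. Tony and R. Zeidler, Scalar curvature rigidity for compact symmetric spaces. arXiv:2612.31341.

\bibitem{CZ} S. Cecchini and R. Zeidler, Scalar and mean curvature comparison via the Dirac operator. arXiv:2103.06833.

\bibitem{GS} S. Goette and U. Semmelmann, Scalar curvature estimates for compact symmetric spaces. \emph{Differential Geom. Appl.} 16 (2002), 65--78.

\bibitem{GM} D. Gromoll and W. Meyer, On complete open manifolds of positive curvature. \emph{Ann. of Math.} 90 (1969), 75--90.

\bibitem{G} M. Gromov, A dozen problems, questions and conjectures about positive scalar curvature. arXiv:1710.05946.

\bibitem{GL} M. Gromov and H. B. Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds. \emph{Publ. Math. IH\'ES} 58 (1983), 83--196.

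\bibitem{HSS} T. Hao, Y. Shi and Y. Sun, Llarull type theorems on complete manifolds with positive scalar curvature. arXiv:2310.10173.

\bibitem{LSW} Y. Li, G. Su and X. Wang, Spectral flow, Llarull's rigidity theorem in odd dimensions and its generalization. arXiv:2306.06906.

\bibitem{LSWZ} Y. Li, G. Su, X. Wang and W. Zhang, Llarull's theorem on odd dimensional manifolds: the noncompact case. arXiv:2404.18153.

\bibitem{Li} M. Listing, Scalar curvature on compact symmetric spaces. arXiv:1007.1832.

\bibitem{Ll} M. Llarull, Sharp estimates and the Dirac operator. \emph{Math. Ann.} 310 (1998), 55--71.

\bibitem{WWXZ} G. Wang, J. Wang, Z. Xie and B. Zhu, Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds. arXiv:2609.15907.

\bibitem{WX1} J. Wang and Z. Xie, Scalar curvature rigidity of degenerate warped product spaces. arXiv:2306.05413.

\bibitem{WX2} J. Wang and Z. Xie, Scalar-mean rigidity beyond warped product spaces. arXiv:2512.05769.

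\bibitem{W1} E. Witten, A new proof of the positive energy theorem. \emph{Comm. Math. Phys.} 80 (1981), 381--402.

\bibitem{W2} E. Witten, Supersymmetry and Morse theory. \emph{J. Differential Geom.} 17 (1982), 661--692.

\bibitem{Z01} W. Zhang, \emph{Lectures on Chern--Weil Theory and Witten Deformations}. World Scientific, 2001.

\bibitem{Z20} W. Zhang, Nonnegative scalar curvature and area decreasing maps. \emph{SIGMA} 16 (2020), 033.

\bibitem{Zhu} G. Zhu, A Llarull type theorem on complete noncompact manifolds. arXiv:2609.20498.

\end{thebibliography}

\end{document}
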